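# Why does the order of the centraliser divide the number of solutions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Mkrtchyan proved that, under a rank condition, the number of tuples of group elements satisfying a first-order formula is a multiple of the order of the centraliser of its non-isolated coefficients. We give a short self-contained proof of the full theorem, for finite and infinite groups alike. The formula is never transformed. The proof consists of one telescoping product and one recurrence, $c_{k+1}=b_kc_k$.

## 0. Introduction

**Solomon theorem** [Solo69]. *If a system of coefficient-free equations has more unknowns than equations, then the number of its solutions in a group $G$ is a multiple of $|G|$.*

Gordon and Rodriguez-Villegas [GRV12] showed that the number of equations can be replaced here by the rank of the exponent-sum matrix. Klyachko and Mkrtchyan [KM14] then allowed coefficients, logical connectives and quantifiers. Their result is called the *main theorem* below. For later developments, see [KM17], [BKV19], [Bru23], [Khu25] and [Lee26].

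Two proofs of the main theorem are known to me.

- The proof in [KM14] changes the free variables and rewrites the formula, in six steps, as an infinite formula in infinitely many new variables. The solutions of the new formula are then counted by their "tails".
- Brusyanskaya [Bru23], who proves a more general theorem, also changes the variables and rewrites the formula, in five steps. She then checks the two invariance conditions of a divisibility theorem from [BKV19], which in turn rests on a count of tails in [KM17].

The proof given here needs no change of variables, no rewriting and no auxiliary divisibility theorem. Given a subgroup $H$ of $G$ and integers $d_1,\dots,d_n$ with greatest common divisor 1, call tuples $a,a'\in G^n$ *similar* if there is a two-sided sequence $(c_k)$ of elements of $H$ such that

$$a_i'=c_k^{-1}\,a_i\,c_{k+d_i}\qquad\text{for all } i \text{ and all } k\in\mathbb Z. \tag{$*$}$$

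Since $k$ is arbitrary, we may choose it anew for each letter of a word, so that neighbouring $c$'s cancel. For suitable $H$ and $d_i$, this shows that the formula cannot distinguish similar tuples. Solving a recurrence shows that each similarity class has $|H|$ elements.

Several ingredients are borrowed. The plan of splitting the solutions into classes of equal size, each counted as an index times an order, comes from [GRV12] and [KM14]. Summing labels along paths and the two substitutions for bound variables are also taken from [KM14]. The classes themselves turn out to be those of [KM17], and the case $c_0=1$ of $(*)$ corresponds to the description in [Khu25] of homomorphisms with a common tail. Our count imitates Lang's argument that isogenous connected groups over a finite field have equally many points [Lang56], with the shift of sequences in place of the Frobenius map. The recurrence is familiar from Cartesian wreath products (see, e.g., [Rom20], Lemma 7). The contribution of this note is to take $(*)$ as the definition, which makes both halves of the proof direct.

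Section 1 states the theorem and Section 2 illustrates the method. The whole proof is in Section 3. Section 4 and the appendix, which are not needed for it, obtain the theorems of Iwasaki and Brusyanskaya in the same way.

**Notation.** We write $x^y$ for $y^{-1}xy$ and $|X|$ for the cardinality of $X$. The group of all sequences $(c_k)_{k\in\mathbb Z}$ of elements of $H$, multiplied termwise, is denoted by $H^{\mathbb Z}$. Groups may be infinite, in which case divisibility refers to cardinals.

## 1. Main theorem

We recall the definitions of [KM14]. Let $\varphi$ be a first-order formula in the group language with constants from a group $G$. These constants are called *coefficients*. Let $x_1,\dots,x_n$ be the free variables of $\varphi$; bound variables have other names. For a word $w$ in free variables and coefficients, let $e(w)\in\mathbb Z^n$ be the row of exponent sums of $x_1,\dots,x_n$ in $w$.

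Write each atomic subformula as $u=1$, where the word $u$ is read cyclically. If $u$ involves bound variables, cut it into pieces:

$$u=v_1(y_1)\,w_1\,v_2(y_2)\,w_2\cdots v_r(y_r)\,w_r. \tag{1}$$

Here $y_1,\dots,y_r$ are bound variables, possibly with repetitions, $v_j$ is a word in $y_j$ and coefficients, and $w_j$ is a possibly empty word in free variables and coefficients. We put $y_{r+1}=y_1$.

The *digraph* $\Gamma(\varphi)$ has the bound variables as vertices. Each piece $w_j$ of each word (1) gives an edge from $y_j$ to $y_{j+1}$ with label $e(w_j)$. The *matrix* $A(\varphi)$ has rows of two kinds:

- for each cycle in a chosen generating set of the first homology group of $\Gamma(\varphi)$, the sum of the labels along this cycle, with signs given by the orientation;
- for each atomic subformula $u=1$ without bound variables, the row $e(u)$.

In [KM14], loops with zero label are discarded. This does not affect the span of the rows.

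A bound variable $z$ is *isolating* if atomic subformulae contain it only inside subwords $z^{-1}gz$ with $g\in G$. A coefficient is *isolated* if each of its occurrences is the middle letter of such a subword with $z$ isolating. We do not cut these subwords in (1), since a cut would only add a loop with zero label.

**Main theorem** [KM14]. *Let $C$ be the centraliser in $G$ of the set of non-isolated coefficients of $\varphi$. If $\operatorname{rank}A(\varphi)<n$, then $|C|$ divides the number of tuples in $G^n$ that satisfy $\varphi$.*

In particular, $|G|$ divides this number when all non-isolated coefficients are trivial.

## 2. Examples

**Example 1.** For fixed $f,g\in G$, consider the formula

$$\forall z\,\exists y\quad y^2\,x_1\,f^z\,x_2^2\,g\,x_1^2=1 .$$

The variable $z$ is isolating, and $C$ is the centraliser of $g$. The digraph is a cycle of two edges, labelled $(1,0)$ and $(2,2)$, so the matrix is $(3\;\;2)$. It annihilates the vector $d=(2,-3)$.

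Suppose that $(*)$ holds with this $d$ and $H=C$. Put $y'=y^{c_0}$ and $z'=zc_2$. At $a_1',a_2',y',z'$, the left-hand side of the equation equals

$$(c_0^{-1}y^2c_0)\,(c_0^{-1}a_1c_2)\,(c_2^{-1}f^zc_2)\,(c_2^{-1}a_2^2c_{-4})\,(c_{-4}^{-1}gc_{-4})\,(c_{-4}^{-1}a_1^2c_0).$$

This is conjugate to its value at $a_1,a_2,y,z$. The maps $y\mapsto y'$ and $z\mapsto z'$ permute $G$, so $a'$ satisfies the formula if and only if $a$ does.

**Example 2.** Let $G=S_3$, $H=\{1,(12)\}$, $n=1$ and $d_1=1$. The similarity classes are

$$\{1,(12)\},\qquad\{(13),(23)\},\qquad\{(123),(132)\}.$$

The first arises from the sequence $c_k=(12)^k$, and the other two from the constant sequence $c_k=(12)$. Thus a class need be neither a coset of $H$ nor an orbit of $H$ under conjugation.

## 3. Proof of the main theorem

Let $H$ be a subgroup of $G$, and let $d=(d_1,\dots,d_n)$ be an integer vector whose entries generate $\mathbb Z$. An *array* is a family $X=(X_{i,k})$ of elements of $G$, where $1\le i\le n$ and $k\in\mathbb Z$. The group $H^{\mathbb Z}$ acts on arrays on the right:

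$$(X\circ c)_{i,k}=c_k^{-1}\,X_{i,k}\,c_{k+d_i}.$$

We identify tuples from $G^n$ with the arrays that do not depend on $k$. Two tuples are then similar, in the sense of $(*)$, exactly when they lie in the same orbit. So similarity is an equivalence relation.

If $\operatorname{rank}A(\varphi)<n$, the system $A(\varphi)d=0$ has a nonzero rational solution, and hence an integer solution whose entries generate $\mathbb Z$. The main theorem follows from the next two statements, applied with this $d$ and $H=C$.

**Lemma.** *If $A(\varphi)d=0$ and $H\subseteq C$, then the set of tuples satisfying $\varphi$ is a union of similarity classes.*

**Proof.** Let $a$, $a'$ and $c$ satisfy $(*)$, and put $\deg w=e(w)\cdot d$. For every word $w$ in free variables and non-isolated coefficients,

$$w(a')=c_k^{-1}\,w(a)\,c_{k+\deg w}\qquad\text{for all }k. \tag{2}$$

Indeed, for $w=x_i$ this is $(*)$, and for a non-isolated coefficient it holds because $c_k\in C$. Since $k$ is arbitrary, the property passes to inverses and products.

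Give each edge of $\Gamma(\varphi)$ with label $\alpha$ the weight $\alpha\cdot d$. As $A(\varphi)d=0$, the signed sum of weights along any closed path is zero. Fix a vertex in each component, and let $p(y)$ be the signed sum of weights along any path from the fixed vertex to $y$. In each word (1) we then have

$$p(y_{j+1})=p(y_j)+\deg w_j. \tag{3}$$

For each bound variable $y$, define a permutation $\pi_y$ of $G$ by

$$\pi_y(t)=\begin{cases}t\,c_{p(y)}&\text{if $y$ is isolating,}\\ c_{p(y)}^{-1}\,t\,c_{p(y)}&\text{otherwise.}\end{cases}$$

Choose any values $t_y\in G$ and compare two assignments. The first is $x_i=a_i$, $y=t_y$, and the second is $x_i=a_i'$, $y=\pi_y(t_y)$. We denote the value of a word under the first by the word itself, and add a prime for the second. The pieces of (1) satisfy

$$v_j'=c_{p(y_j)}^{-1}\,v_j\,c_{p(y_j)}\qquad\text{and}\qquad w_j'=c_{p(y_j)}^{-1}\,w_j\,c_{p(y_{j+1})}.$$

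The first equality holds factor by factor: $v_j$ is a product of non-isolated coefficients and either subwords $y_j^{-1}gy_j$ (if $y_j$ is isolating) or letters $y_j^{\pm1}$ (if it is not). The second follows from (2) and (3).

The product (1) now telescopes to $u'=c_{p(y_1)}^{-1}\,u\,c_{p(y_1)}$. If an atomic subformula $u=1$ has no bound variables, then $e(u)$ is a row of $A(\varphi)$, so $\deg u=0$ and $u'=c_0^{-1}uc_0$ by (2).

Thus, for all choices of the $t_y$, each atomic subformula has the same truth value under the two assignments. By induction, so does every subformula. Connectives clearly preserve this property, and a quantifier over $y$ preserves it because $\pi_y$ is a fixed permutation of $G$. Hence $\varphi(a)\Leftrightarrow\varphi(a')$. ∎

**Proposition.** *For any subgroup $H$, every similarity class has cardinality $|H|$.*

**Proof.** Let $B\subseteq H^{\mathbb Z}$ be the stabiliser of a tuple $a$. For $b\in B$ we have $b_{k+d_i}=a_i^{-1}b_ka_i$. Since the $d_i$ generate $\mathbb Z$, all terms of $b$ are conjugate, so the homomorphism $b\mapsto b_0$ embeds $B$ in $H$. Let $T$ be a set of representatives of the right cosets of its image, so that $|H|=|B|\cdot|T|$.

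Each coset $Bc$ contains exactly one sequence whose zeroth term lies in $T$. Therefore each array in the orbit of $a$ has a unique expression $a\circ c$ with $c_0\in T$.

Define the shifted sequence $c^+$ by $c^+_k=c_{k+1}$. As $a$ does not depend on $k$, we have $(a\circ c^+)_{i,k}=(a\circ c)_{i,k+1}$. Hence

$$a\circ c\ \text{ is a tuple}\iff a\circ c^+=a\circ c\iff c^+=bc\ \text{ for some }b\in B.$$

For each $b\in B$ and each initial value $c_0\in T$, the recurrence

$$c_{k+1}=b_kc_k\qquad(k\in\mathbb Z) \tag{4}$$

has exactly one solution $c\in H^{\mathbb Z}$, and this solution determines $b$ and $c_0$. So the tuples similar to $a$ are in bijection with $B\times T$, which has cardinality $|H|$. ∎

This completes the proof of the main theorem.

## 4. Roots of subgroups

The Proposition does not require $H$ to be a centraliser. Corollary 4 of [KM14], which is originally due to Iwasaki, therefore follows without embedding $G$ in a larger group.

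**Iwasaki theorem** [Iwa82]. *For every subgroup $H$ of a group $G$ and every integer $s$, the cardinality of $\{a\in G : a^s\in H\}$ is a multiple of $|H|$.*

**Proof.** Take $n=1$ and $d_1=1$. Relation $(*)$ gives $(a')^s=c_0^{-1}a^sc_s\in Ha^sH$. So the set in question is a union of similarity classes, and the Proposition applies. ∎

## Appendix. On matrices of full rank

Replacing $\mathbb Z$ by a finite cyclic group in Section 3 gives the remaining case of the theorem of [Bru23]. Only one extra step is needed. It is Brauer's shortest-cycle argument [Bra69] (see also [BKV19], Section 7), applied to the shift.

**Brusyanskaya theorem** [Bru23]. *Suppose that $\operatorname{rank}A(\varphi)=n$, and let $m$ be the exponent of the quotient of $\mathbb Z^n$ by the subgroup generated by the rows of $A(\varphi)$. If $H$ is a subgroup of $C$ whose order divides $m$, then $|H|$ divides the number of tuples satisfying $\varphi$.*

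**Proof.** A finite abelian group of exponent $m$ maps onto $\mathbb Z/m\mathbb Z$. So there are residues $d_1,\dots,d_n$ that generate $\mathbb Z/m\mathbb Z$ and satisfy $A(\varphi)d=0$ modulo $m$. Repeat Section 3 with the subscripts $k$, the degrees and the values $p(y)$ taken modulo $m$. In other words, use only $m$-periodic arrays and sequences. Everything carries over verbatim, provided that each solution $c\in H^{\mathbb Z}$ of (4) is $m$-periodic. Here $b\in B$, and $B$ is now the stabiliser of $a$ in the group of $m$-periodic sequences.

The group $B$ is invariant under the shift and $c^+\in Bc$, so the shift permutes the finite set $Bc$. Let $l$ be the length of a shortest cycle of this permutation. The $l$-periodic sequences in $Bc$ form a union of cycles of length $l$. They also form a coset of the subgroup of $l$-periodic sequences in $B$. Hence $l$ divides $|B|$, which divides $|H|$, which divides $m$.

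Thus $Bc$ contains an $m$-periodic sequence. Since all elements of $B$ are $m$-periodic, so is $c$. ∎
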